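# Primitive-stable representations with large rank surplus: a short proof from the figure-eight knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minsky and Moriah constructed discrete primitive-stable representations of free groups of ranks $n_0+2r$ whose quotient manifolds converge geometrically to a knot complement. We give a short, explicit proof. We map a free group of rank two onto Dehn fillings of the figure-eight knot complement and restrict to normal subgroups of odd index. Surjectivity follows from a coprimality argument, and primitive stability from ping-pong with four tangent discs. The resulting lattices all have rank two.

## 1. Introduction

An element of a free group is *primitive* if it belongs to a basis. Fix a basis of $F_n$ and a point $o\in\mathbb H^3$. Following Minsky [Mi], a representation $\rho:F_n\to \mathrm{PSL}_2(\mathbb C)$ is *primitive-stable* if the orbit map sends the axes of primitive elements in the Cayley tree to uniform quasi-geodesics. The orbit map is always Lipschitz, so this means that there are constants $c>0$ and $C$ such that

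$$\operatorname{dist}(o,\rho(u)o)\ \ge\ c|u|-C \tag{1}$$

whenever $u$ is a subword of a positive power of a cyclically reduced primitive word. We call such a word $u$ a *primitive segment*.

**Theorem A** (Minsky–Moriah [MM, Theorem 1.1]). *There is an infinite sequence of representations $\rho^r:F_{n_r}\to\mathrm{PSL}_2(\mathbb C)$, with $n_r=n_0+2r$, such that:*

1. *each $\rho^r$ has discrete, torsion-free image;*
2. *each $\rho^r$ is primitive-stable;*
3. *the manifolds $\mathbb H^3/\rho^r(F_{n_r})$ converge geometrically to a knot complement in $S^3$.*

**Previous work.** To my knowledge, the only previous proof is that of [MM]. It uses flypes to place a knot, carried by a trellis, on Heegaard surfaces of growing genus. It needs an incompressibility theorem of Lustig and Moriah, a long case analysis of essential annuli, and Thurston's hyperbolization theorem for Haken manifolds. Primitive stability is then deduced from relative compact cores, characteristic submanifold theory, Bonahon's tameness theorem, the covering theorem, and the main theorem of [Mi].

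In related work, Jeon, Kim, Ohshika and Lecuire [JKOL] characterized primitive stability for discrete faithful representations. Kim, Lecuire and Ohshika [KLO] obtained primitive-stable representations onto lattices from Heegaard splittings of large distance and bounded subsurface distance. Both results concern a fixed rank.

**What is new.** We prove Theorem A without any of the ingredients just listed, and in a more precise form. Let $M$ be the figure-eight knot complement. For $q\ge1$, let $M_q$ be its Dehn filling of slope $(4q+1)/q$.

**Theorem B.** *Let $d\ge1$ be odd. For every sufficiently large $q$ with $\gcd(d,4q+1)=1$, there is a primitive-stable representation of $F_{d+1}$ whose image is a torsion-free cocompact lattice of rank two, with quotient $M_q$.*

*Consequently, Theorem A holds with $n_0=2$, with limit $M$, and with all image groups of rank two.*

Minsky and Moriah deduce that lattices of rank at most some $R$ have primitive-stable presentations of arbitrarily large rank [MM, Corollary 1.2]. Theorem B gives the optimal value $R=2$. Since $q$ depends on $d$, it does not answer their question of whether a single lattice has such presentations.

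**Credit for ideas.** The plan of starting with a cusped group and filling along slopes that meet a surface slope once comes from [MM]. The use of Whitehead's lemma to keep primitive elements out of a cusp, and of nested planes to handle perturbations, comes from [Mi]. Whitehead's lemma is applied in finite covers of a rose, for a different purpose, in [GK]. Our two-generator group was suggested by the well-known punctured Klein bottle of boundary slope $4$ in $M$ [Th, Chapter 4]. Ping-pong with tangent discs is classical; see [MSW, Chapter 6].

The new step is to increase the rank by passing to cyclic covers. As a result, the only hyperbolic geometry to be checked is one configuration of four circles, which serves for all $d$.

## 2. Three classical facts

These are the only external results used.

**The figure-eight knot group** (Riley [R1, R2]). Put $v=s^{-1}tst^{-1}$, and let $v'=t^{-1}sts^{-1}$ be the same word written backwards. Then

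$$\Gamma=\pi_1(M)=\langle s,t\mid tv=vs\rangle .$$

The elements $s$ and $\lambda=v'v$ form a meridian–longitude pair; in particular, they commute. The manifold $M$ is hyperbolic of finite volume, with holonomy

$$s\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad t\mapsto\begin{pmatrix}1&0\\ e^{i\pi/3}&1\end{pmatrix}.$$

Put $\eta=e^{i\pi/6}=(\sqrt3+i)/2$. After conjugating by a rotation, we may write the holonomy $h$ as

$$h(s)(z)=z+\eta^{-1},\qquad h(t)(z)=\frac{z}{iz+1}. \tag{2}$$

**Hyperbolic Dehn filling** (Thurston [Th, Chapters 4–5]; see also [BP, Chapter E]). We state the case we need. Let

$$\pi_q:\Gamma\to\Gamma_q=\pi_1(M_q)=\Gamma/\langle\!\langle s^{4q+1}\lambda^q\rangle\!\rangle$$

be the quotient map. For all large $q$, the closed manifold $M_q$ is hyperbolic. Its discrete faithful holonomy $h_q:\Gamma_q\to\mathrm{PSL}_2(\mathbb C)$ can be chosen so that $h_q\pi_q\to h$ as $q\to\infty$. Moreover, $M_q\to M$ geometrically.

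**Whitehead's lemma** ([Wh]; see also [St, Theorem 2.4]). Let $g$ be a cyclically reduced word in a free group of rank at least two. Its *Whitehead graph* has the basis elements and their inverses as vertices. It has an edge joining $\alpha$ to $\beta^{-1}$ for each pair $\alpha\beta$ of cyclically consecutive letters of $g$. If this graph is connected and has no cut vertex, then $g$ is not primitive.

## 3. The epimorphisms

Let $F$ be the free group on $a,b$. Define $\varphi:F\to\Gamma$ by

$$\varphi(a)=st^{-1}s,\qquad \varphi(b)=ts^{-1}t .$$

For odd $d\ge 1$, let $G_d$ be the kernel of the homomorphism $F\to\mathbb Z/d$ given by $a\mapsto1$, $b\mapsto0$. It is free of rank $d+1$, with basis

$$x=a^d,\qquad y_j=a^jba^{-j}\quad(0\le j<d). \tag{3}$$

**Lemma 1.** *If $\gcd(d,4q+1)=1$, then $\pi_q\varphi(G_d)=\pi_q\varphi(F)=\Gamma_q$.*

*Proof.* Regrouping the letters and using $tv=vs$, we get

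$$\varphi(ab^2a)=s\,(t^{-1}sts^{-1})\,t^2\,(s^{-1}tst^{-1})\,s=s\,v'\,t^2v\,s=s\,v'v\,s^3=s^4\lambda .$$

In $\Gamma_q$ we have $s=(s^4\lambda)^{-q}$, so the image of $F$ contains $s$. It also contains $st^{-1}s$, and hence $t$. Thus $\pi_q\varphi$ is onto.

The image of $G_d$ is therefore normal in $\Gamma_q$, and the quotient by it is a quotient of $F/G_d=\mathbb Z/d$. Being abelian, it is also a quotient of $H_1(M_q)=\mathbb Z/(4q+1)$. Hence it is trivial. ∎

## 4. Primitive segments avoid the cusp

Call a reduced word in $a^{\pm1},b^{\pm1}$ a *cusp word* if it is a subword of $(b^2a^2)^m$ for some $m\in\mathbb Z$.

**Lemma 2.** *Let $u$ be a primitive segment of $G_d$, written in the basis (3). Let $\hat u$ be the reduced word in $a^{\pm1},b^{\pm1}$ representing the same element. Then $|\hat u|\ge|u|$, and $\hat u$ contains no cusp word of length $12d$.*

*Proof.* The cover of the two-petalled rose corresponding to $G_d$ has vertex set $\mathbb Z/d$. It has an $a$-edge from $j$ to $j+1$ and a $b$-loop at $j$, for each $j$. Mark the loop at $j$ by $y_j$, and mark the $a$-edge from $d-1$ to $0$ by $x$. The unmarked edges form a maximal tree.

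The word $\hat u$ traces a loop based at $0$, without backtracking. The marked edges that it crosses spell a word in the basis (3) representing the same element. This word is reduced, because a tree has no nonconstant loop without backtracking. So it equals $u$, and $|\hat u|\ge|u|$.

Since $d$ is odd, the path $(b^2a^2)^d$ starting at $0$ is a loop that spells

$$W=(y_0^2\,y_2^2\cdots y_{d-1}^2)\;x\;(y_1^2\,y_3^2\cdots y_{d-2}^2)\;x .$$

For $d=1$ the second bracket is empty.

Suppose that $\hat u$ contains a cusp word of length $12d$. Replacing $u$ by $u^{-1}$ if necessary, we may assume that $\hat u$ contains $3d-1$ consecutive blocks $b^2a^2$. Each block advances the vertex by $2$, so one of the first $d$ blocks starts at $0$. That block and the next $2d-1$ blocks spell $W^2$. Thus $u$ contains both

$$x\,y_0^2\,y_2^2\cdots y_{d-1}^2\,x\qquad\text{and}\qquad x\,y_1^2\,y_3^2\cdots y_{d-2}^2\,x .$$

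Let $g$ be a cyclically reduced primitive word, a positive power of which contains $u$. The two words above give two paths in the Whitehead graph of $g$:

$$x,\ y_0^{-1},\ y_0,\ y_2^{-1},\ y_2,\ \dots,\ y_{d-1}^{-1},\ y_{d-1},\ x^{-1},$$

$$x,\ y_1^{-1},\ y_1,\ y_3^{-1},\ y_3,\ \dots,\ y_{d-2}^{-1},\ y_{d-2},\ x^{-1}.$$

For $d=1$ the second path is a single edge. Together they form a cycle passing exactly once through every vertex. The graph is therefore connected and has no cut vertex, contradicting Whitehead's lemma. ∎

## 5. Four discs

In this section $F$ acts on $\widehat{\mathbb C}$ through $\rho_\infty=h\varphi$. By (2), $h(t)^{-1}(z)=i+1/(z+i)$. Since $i+\eta^{-1}=\eta$, it follows that

$$a(z)=\eta+\frac1{z+\eta}.$$

The involution $J(z)=-\eta^2/z$ satisfies $Jh(s)J=h(t)$, because $\eta^3=i$. Hence $b$ acts as $JaJ$.

Define four closed round discs in $\widehat{\mathbb C}$:

$$D_{a^{\pm1}}=\Big\{\pm\operatorname{Re}z\ge\tfrac{\sqrt3}2\Big\}\cup\{\infty\},\qquad D_{b^{\pm1}}=J(D_{a^{\pm1}})=\Big\{\Big|z\pm\Big(\tfrac1{2\sqrt3}+\tfrac i2\Big)\Big|\le\tfrac1{\sqrt3}\Big\}.$$

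The map $a$ sends $\{\operatorname{Re}(z+\eta)>0\}$ onto $\{\operatorname{Re}(z-\eta)>0\}$. Inverting, and conjugating by $J$, we get

$$e\big(\widehat{\mathbb C}\setminus D_{e^{-1}}\big)=\operatorname{int}D_e\qquad\text{for each } e\in\{a^{\pm1},b^{\pm1}\}. \tag{4}$$

The discs $D_b$ and $D_{b^{-1}}$ lie in the strip $|\operatorname{Re}z|\le\sqrt3/2$. They are tangent to each other, and each is tangent to one side of the strip. The only intersections among the four discs are the tangencies

$$D_b\cap D_{a^{-1}}=\{-\eta\},\quad D_a\cap D_{a^{-1}}=\{\infty\},\quad D_a\cap D_{b^{-1}}=\{\eta\},\quad D_b\cap D_{b^{-1}}=\{0\}.$$

The generators move these four points around a cycle:

$$-\eta\xrightarrow{\ a\ }\infty\xrightarrow{\ a\ }\eta\xrightarrow{\ b\ }0\xrightarrow{\ b\ }-\eta . \tag{5}$$

Give each reversed arrow the inverse label. Comparing the last two displays shows:

$$\text{a tangency point lies in } D_e \text{ exactly when an arrow labelled } e \text{ ends there.} \tag{6}$$

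**Lemma 3.** *Let $e_0e_1\cdots e_L$, with $L\ge1$, be a reduced word in $a^{\pm1},b^{\pm1}$ that is not a cusp word. Then*

$$\rho_\infty(e_0\cdots e_{L-1})\,D_{e_L}\subset\operatorname{int}D_{e_0}.$$

*Proof.* Take $p_L\in D_{e_L}$, and put $p_{k-1}=e_{k-1}(p_k)$ for $k=L,\dots,1$. Since $e_k\ne e_{k-1}^{-1}$, property (4) shows inductively that $p_{k-1}\in D_{e_{k-1}}$. It also shows that $p_{k-1}\in\partial D_{e_{k-1}}$ only if $p_k\in D_{e_k}\cap D_{e_{k-1}^{-1}}$. In that case $p_k$ is a tangency point, so $p_k\in\partial D_{e_k}$.

Suppose that $p_0\in\partial D_{e_0}$. Then $p_k\in D_{e_k}\cap D_{e_{k-1}^{-1}}$ for all $k=1,\dots,L$. By (6), an arrow labelled $e_k$ ends at $p_k$, and an arrow labelled $e_{k-1}$ leads from $p_k$ to $p_{k-1}$. So $e_L,\dots,e_0$ are the successive labels of a path in the cycle (5).

This path does not backtrack, because the word is reduced. Its labels therefore follow one of the periodic patterns $a,a,b,b,\dots$ or $a^{-1},a^{-1},b^{-1},b^{-1},\dots$. Each pattern is unchanged, up to shift, by reading it backwards. Thus $e_0\cdots e_L$ is a cusp word, a contradiction. ∎

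## 6. Proof of the theorems

**Proposition 4.** *Let $d$ be odd. If $\rho:F\to\mathrm{PSL}_2(\mathbb C)$ is sufficiently close to $\rho_\infty$, then $\rho|_{G_d}$ is primitive-stable.*

*Proof.* Put $L=12d$. For this $L$, Lemma 3 gives finitely many inclusions of a compact set in an open set. These persist under small perturbations. So for $\rho$ close to $\rho_\infty$,

$$\rho(e_0\cdots e_{L-1})\,D_{e_L}\subset\operatorname{int}D_{e_0} \tag{7}$$

for every reduced word $e_0\cdots e_L$ that is not a cusp word. Fix such a $\rho$.

Let $P_e\subset\mathbb H^3$ be the plane bounded by $\partial D_e$. In (7), the planes $P_{e_0}$ and $\rho(e_0\cdots e_{L-1})P_{e_L}$ have disjoint boundary circles, so they are a positive distance apart. Let $\varepsilon>0$ be the least of these finitely many distances. Let $B$ be the maximum of $\operatorname{dist}(\rho(w)o,P_e)$ over all letters $e$ and all $w\in F$ of length at most $L$.

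Let $u$ be a nonempty primitive segment of $G_d$. Write $\hat u=e_0\cdots e_m$ and $k=\lfloor m/L\rfloor$. By Lemma 2, none of the subwords $e_{jL}\cdots e_{(j+1)L}$, for $0\le j<k$, is a cusp word. By (7), the discs

$$\Delta_j=\rho(e_0\cdots e_{jL-1})\,D_{e_{jL}}\qquad(0\le j\le k)$$

are nested, starting from $\Delta_0=D_{e_0}$. Let $\Pi_j$ be the plane bounded by $\partial\Delta_j$. Consecutive planes are at least $\varepsilon$ apart. A geodesic from $\Pi_0$ to $\Pi_k$ crosses all the planes in order, so $\operatorname{dist}(\Pi_0,\Pi_k)\ge k\varepsilon$.

The point $o$ is within $B$ of $\Pi_0$. The point $\rho(u)o$ is within $B$ of $\Pi_k$, since $e_{kL}\cdots e_m$ has length at most $L$. Finally, $(k+1)L\ge|\hat u|\ge|u|$. Hence

$$\operatorname{dist}(o,\rho(u)o)\ \ge\ k\varepsilon-2B\ \ge\ \frac{\varepsilon}{L}\,|u|-(\varepsilon+2B).$$

The constants do not depend on $u$, so this is (1). ∎

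**Proof of Theorems A and B.** By the Dehn filling theorem, $\rho_q=h_q\pi_q\varphi$ converges to $\rho_\infty$ as $q\to\infty$. Fix an odd $d$, and identify $G_d$ with $F_{d+1}$ by the basis (3). By Proposition 4, $\rho_q|_{G_d}$ is primitive-stable for all large $q$.

If also $\gcd(d,4q+1)=1$, then Lemma 1 shows that its image is all of $h_q(\Gamma_q)$. This is a torsion-free cocompact lattice with quotient $M_q$. It is generated by the images of $s$ and $t$, and it is not cyclic, so it has rank two.

Every multiple $q$ of $d$ satisfies the gcd condition. We may therefore choose $q_0<q_1<\cdots$, with $q_r$ a sufficiently large multiple of $2r+1$, and put

$$\rho^r=\rho_{q_r}|_{G_{2r+1}}:\ F_{2+2r}\longrightarrow\mathrm{PSL}_2(\mathbb C).$$

Each $\rho^r$ is primitive-stable and has discrete, torsion-free image. The quotient manifolds are the $M_{q_r}$, which converge geometrically to the figure-eight knot complement. ∎
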